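\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\Om}{\widetilde\Omega}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Lorentz exponents for geometric averaging operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how far the target space in Gressman's $L^p$-improving inequality for polynomial Radon-like operators can be reduced within the Lorentz scale. Under the original nonconcentration hypothesis, $L^q$ may be replaced by $L^{q,b}$ for every $b>p$, but in general not by $L^{q,p}$. At the critical nonconcentration exponent, the optimal strong-type estimate $L^p\to L^{q,p}$ does hold, uniformly and with a canonical weight.
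\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}

Let $\gamma:\R^n\times\R^{N_2}\to\R^{N_1}$ be a polynomial map, where $r:=N_1-n>0$ and $N_2=rk$ for an integer $k\geq2$. Given a Borel set $\Om\subset\R^n\times\R^{N_2}$ with slices $\Om_x:=\{t:(t,x)\in\Om\}$, consider the operator
\[ Tf(x):=\int_{\Om_x}f(\gamma(t,x))\,dt. \]
Its geometry is recorded by
\begin{align*}
\omega(t,x)&:=\sum_{i_1<\cdots<i_r}\det\left[\frac{\partial\gamma}{\partial x_{i_1}}\ \cdots\ \frac{\partial\gamma}{\partial x_{i_r}}\ \ \frac{\partial\gamma}{\partial t}\right]dx_{i_1}\wedge\cdots\wedge dx_{i_r},\\
\Phi_x(\bt)&:=\frac{\omega(t_1,x)\wedge\cdots\wedge\omega(t_k,x)}{dx_1\wedge\cdots\wedge dx_{N_2}},\qquad\bt=(t_1,\ldots,t_k).
\end{align*}
Fix $s,\delta>0$ and write
\[ q:=k+s,\qquad p:=q/k. \]
Gressman \cite[Theorem 1]{G} proved that the nonconcentration hypothesis
\begin{equation}\label{hyp}
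\int_{E^k}|\Phi_x(\bt)|\,d\bt\geq\delta|E|^{k+s}\quad\text{for all $x$ and all Borel $E\subset\Om_x$}
\end{equation}
implies, for all Borel sets $F\subset\R^{N_1}$,
\begin{equation}\label{old}
\|T\chi_F\|_{L^q}\lesssim\delta^{-1/q}|F|^{1/p}.
\end{equation}
Implicit constants, here and below, depend only on $(n,N_1,N_2,s,\deg\gamma)$ unless something else is indicated. The Lorentz space $L^{q,b}$ is strictly smaller than $L^q=L^{q,q}$ when $b<q$. The first result lowers the second index from $q=kp$ almost to $p$, with no change in the hypotheses.

\begin{theorem}\label{main}
If \eqref{hyp} holds, then for every $b>p$ and every Borel set $F$,
\begin{equation}\label{new}
\|T\chi_F\|_{L^{q,b}}\lesssim_b\delta^{-1/q}|F|^{1/p}.
\end{equation}
\end{theorem}

The inequality \eqref{old} has been extended in other directions. Gressman removed the requirement that $r$ divide $N_2$ \cite{G21}, characterized strong-type boundedness on the line $q/p=N_2/r$ by a testing condition \cite{G22}, and obtained uniform weighted estimates \cite{G24}. The target in those theorems is $L^q$. Lorentz refinements have been proved for more special operators. For the paraboloid, Christ \cite{C11} obtained $L^p\to L^{q,b}$ for $b>p$ by a trilinear form of his combinatorial method \cite{C98}. Stovall \cite{S09,S10} and Dendrinos, Laghi, and Wright \cite{DLW} adapted this to polynomial curves. That method does not reach $b=p$. The endpoint was obtained by other means for finite type operators in the plane by Bak, Oberlin, and Seeger \cite{BOS}, and for the paraboloid it follows by duality and a change of variables from Christ's estimate for the Radon transform \cite{C84}.

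In view of these results one might expect \eqref{new} to hold when $b=p$. It does not, so the range in Theorem \ref{main} is exact.

\begin{theorem}\label{counter}
For $(n,N_1,N_2)=(4,5,3)$ and $s=1$, there are a polynomial $\gamma$ and a Borel set $\Om$ satisfying \eqref{hyp} for some $\delta>0$ such that
\[ \sup_{0<|F|<\infty}|F|^{-1/p}\|T\chi_F\|_{L^{q,p}}=\infty. \]
\end{theorem}

The endpoint is nevertheless true at the critical value of $s$, which is the one used in the applications in \cite{G}. Let $d\geq1$ be an integer such that, for every $x$, all derivatives of $\Phi_x$ of order less than $d$ vanish on the diagonal $t_1=\cdots=t_k$. The value $d=r(k-1)$ is always allowed \cite[Section 2]{G}. Put $s=d/n$ and define
\begin{equation}\label{weight}
W(t,x):=\inf_{|\det\mathsf M|=1}\ \max_{|\alpha|=d}\Big|\partial_u^\alpha\Phi_x(t+\mathsf Mu_1,\ldots,t+\mathsf Mu_k)\big|_{u=0}\Big|,
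\end{equation}
where $\mathsf M$ ranges over real $n\times n$ matrices. The function $W^{1/s}$ is comparable to the density of the $\Phi_x$-Hausdorff measure of \cite[Theorem 3]{G}. Set
\[ w:=W^{1/q},\qquad T_wf(x):=\int_{\R^n}f(\gamma(t,x))\,w(t,x)\,dt. \]

\begin{theorem}\label{endpoint}
Let $s=d/n$ as above.
\begin{enumerate}
\item For every $f\in L^p$, one has $\|T_wf\|_{L^{q,p}}\lesssim\|f\|_{L^p}$.
\item If $\Om$ satisfies \eqref{hyp}, then $\|Tf\|_{L^{q,p}}\lesssim\delta^{-1/q}\|f\|_{L^p}$ for every $f\in L^p$.
\item Unless it is zero, neither operator maps $L^p$ boundedly to $L^{q,b}$ for any $b<p$.
\end{enumerate}
\end{theorem}

The condition $N_2=rk$ of \cite{G} is retained throughout; no claim is made for the other dimensions treated in \cite{G21,G22}. The case $k=1$ is omitted because then $L^{q,p}=L^q$.

\subsection{Examples}

{\bf Example 1 (Hypersurfaces).} If $N_1=N_2=n+1$ and $d=n$, then $W=|\det(\omega,\partial_{t_1}\omega,\ldots,\partial_{t_n}\omega)|$ is the rotational curvature. Theorem \ref{endpoint} gives
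\[ T_w:L^{\frac{n+2}{n+1}}\to L^{n+2,\frac{n+2}{n+1}} \]
with a bound depending only on $n$ and the degree. When $\gamma(t,x)=x-P(t)$, the operator is convolution with affine surface measure on an arbitrary polynomial hypersurface. This sharpens the $L^{n+2}$ estimates of Oberlin \cite{O} and Gressman \cite{G13} for these operators.

{\bf Example 2 (Matrices).} For $Tf(y,x)=\int_{\R^{m\times m}}f(A,y+Ax)\,dA$, where $x,y\in\R^m$, the hypothesis \eqref{hyp} holds with $k=2$, $d=m$, and $s=1/m$ by \cite[Section 6]{G}. The restricted estimate found there improves to $T:L^p\to L^{2p,p}$ with $p=(2m+1)/(2m)$.

{\bf Example 3 (Quadratic submanifolds).} Let $Q:\R^n\times\R^n\to\R^n$ be symmetric and bilinear. Suppose that $0$ is not in the closure of the $\mathrm{SL}(n,\R)$-orbit of the polynomial $t\mapsto\det Q(\cdot,t)$. For convolution with $dt$ on $\{(t,Q(t,t))\}\subset\R^{2n}$, one has $d=n$, and $W$ is a positive constant. This convolution therefore maps $L^{3/2}$ to $L^{3,3/2}$.

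\subsection{Structure of the paper}

Section \ref{sec1} proves Theorem \ref{main} by showing that each point of $F$ need only contribute to logarithmically many level sets of $T\chi_F$. Section \ref{sec2} proves Theorem \ref{counter} by constructing sets whose points contribute to arbitrarily many. Section \ref{sec3} contains the proof of Theorem \ref{endpoint}. There, criticality of $s$ yields a Remez-type inequality on the fibers, and this excludes the behavior found in Section \ref{sec2}.

\section{Proof of Theorem \ref{main}}\label{sec1}
\subsection{Conventions and a semialgebraic lemma}

The letters $C$ and $c$ denote large and small positive constants which may change from line to line. A parameter $K\geq2$ appears often, and constant factors are absorbed into $K^C$.

A set or function will be called \emph{tame} if it is semialgebraic and is described by $O(1)$ polynomials of degree $O(1)$ in $O(1)$ variables. The coefficients are unrestricted. The following standard facts \cite{BCR} will be used.
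\begin{itemize}
\item Sets defined from tame sets by first-order formulas of bounded length are tame (Tarski--Seidenberg), and tame surjections have tame sections.
\item A tame subset of $\R$ is a union of $O(1)$ intervals, possibly degenerate. A tame function of one variable is $C^1$ and monotone on each of $O(1)$ open intervals which cover all but $O(1)$ points of its domain.
\item A tame function satisfies a nontrivial polynomial equation of degree $O(1)$, and is continuous off the zero set of a nonzero polynomial of degree $O(1)$.
\item A semialgebraic function on $[2,\infty)$ grows at most polynomially at infinity.
\end{itemize}

Write $y_i:=\gamma(t_i,x)$ and $\Gamma(x,\bt):=\by=(y_1,\ldots,y_k)$. As shown in \cite[Section 2]{G}, the Jacobian determinant of $\Gamma$ is $\pm\Phi_x(\bt)$, and $\Gamma$ is $O(1)$-to-one on $\{\Phi\neq0\}$ by B\'ezout's Theorem. Hence, for $H\geq0$,
\begin{equation}\label{cov}
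\iint|\Phi_x(\bt)|\,H(\Gamma(x,\bt))\,d\bt\,dx\lesssim\int H(\by)\,d\by.
\end{equation}
Ordering the preimages of each point lexicographically divides $\{\Phi\neq0\}$, up to a null set, into $O(1)$ tame open sets $U_\beta$ on which $\Gamma$ is a diffeomorphism. Its inverse on $\Gamma(U_\beta)$ is denoted $\Gamma_\beta^{-1}$.

For $f\geq0$ and $\ell\in\Z$, put
\begin{equation}\label{levels}
X_\ell(f):=\{2^\ell\leq Tf<2^{\ell+1}\},\qquad m_\ell(f):=2^{\ell p}|X_\ell(f)|^{1/k}.
\end{equation}
When $Tf$ is finite almost everywhere and $b<\infty$,
\begin{equation}\label{lorentz}
\|Tf\|_{L^{q,b}}^b\approx_b\sum_\ell m_\ell(f)^{b/p}.
\end{equation}

The following lemma is the source of the logarithmic count.

\begin{lemma}\label{peak}
Let $\phi:U\to(0,\infty)$ and $h_1,\ldots,h_N:U\to[-1,1]$ be tame $C^1$ functions on an open set $U$, with $N=O(1)$. For $R\geq2$, let $\Xi$ be the set of points at which $d\log\phi$ is a linear combination of the $dh_j$ with coefficients in $[-R,R]$. Then $\log\phi(\Xi)$ is a union of $O(1)$ intervals of length $O(\log R)$.
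\end{lemma}
\begin{proof}
The set $\phi(\Xi)$ is tame, so it is a union of $O(1)$ intervals. If it contains $[u_0,u_1]$, choose a tame map $z:[u_0,u_1]\to\Xi$ with $\phi(z(u))=u$. Apart from $O(1)$ values of $u$,
\[ u^{-1}\leq R\sum_j|(h_j\circ z)'(u)|. \]
Each $h_j\circ z$ is bounded by $1$ and has $O(1)$ monotone pieces. Integration gives $\log(u_1/u_0)\lesssim R$.

Let $\Theta(R)$ be the supremum of $u_1/u_0$ over all such intervals and all data $(U,\phi,h_j)$ of the given complexity. It has just been shown that $\Theta$ is finite, and it is clearly nondecreasing. The data are described by finitely many formulas with boundedly many real coefficients, and all conditions imposed on them are first-order. Thus $\Theta$ is semialgebraic, whence $\Theta(R)\leq R^C$.
\end{proof}

\subsection{Sampling lemmas for multilinear forms}

In this subsection $\sigma$ is a Borel probability measure on a Euclidean space, $L$ is a $k$-linear form on $\R^N$, and constants may also depend on $N$. Let $\mathcal V(t)$ be a finite list of Borel functions of $t$ with values in $\R^N$. Points $t_1,\ldots,t_M$ will be said to \emph{capture} $t$ if every vector in $\mathcal V(t)$ is a combination, with coefficients in $[-1,1]$, of at most $N$ vectors from $\mathcal V(t_1),\ldots,\mathcal V(t_M)$. The first lemma is of a type familiar in computational geometry \cite{GW}. The second is a variant of \cite[Lemma 1]{G}.

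\begin{lemma}\label{sample}
If $t_0,\ldots,t_M$ are independent with law $\sigma$, then $t_1,\ldots,t_M$ fail to capture $t_0$ with probability at most $N/(M+1)$.
\end{lemma}
\begin{proof}
Among the vectors of all $M+1$ lists, choose a basis of their span with maximal volume. By Cramer's rule, every listed vector has coefficients in $[-1,1]$ in this basis. At most $N$ of the points contribute to the basis, and any other point is captured by the remaining $M$. The conclusion follows by symmetry.
\end{proof}

\begin{lemma}\label{extend}
There is $c_0=c_0(N,k)>0$ with the following property. Suppose that
\begin{equation}\label{bdd}
|L|\leq A\quad\text{on }\mathcal V(t_1)\times\cdots\times\mathcal V(t_k)
\end{equation}
for all $\bt$ outside a set of $\sigma^k$-measure at most $c_0$. Then there is a set $S$ with $\sigma(S)\geq3/4$ such that $|L|\leq N^kA$ on this product for \emph{every} $\bt\in S^k$.
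\end{lemma}
\begin{proof}
Take $M=8N$ and $c_0=\frac12(2M)^{-k}$. Let $S$ consist of the points which are captured by $M$ independent samples with probability at least $1/2$. Lemma \ref{sample} gives $\sigma(S)\geq3/4$.

Given $\bt\in S^k$, draw $k$ independent groups of $M$ samples. With probability at least $2^{-k}$, the $i$-th group captures $t_i$ for each $i$. With probability at least $1-M^kc_0$, \eqref{bdd} holds for every tuple whose $i$-th entry comes from the $i$-th group. Some outcome has both properties, and multilinearity finishes the proof.
\end{proof}

Now let $v$ be a single Borel function with values in $\R^N$, and write $\Psi(\bt):=|L(v(t_1),\ldots,v(t_k))|$.

\begin{corollary}\label{normalize}
There are a bounded set $S_0$ with $\sigma(S_0)\geq1/2$ and a Euclidean norm on $V:=\operatorname{span}v(S_0)$ such that $|v|\leq1$ on $S_0$ and the norm of $L$ on $V$ satisfies $\|L\|_V\lesssim\int\Psi\,d\sigma^k$.
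\end{corollary}
\begin{proof}
By Markov's inequality, Lemma \ref{extend} applies with $A=c_0^{-1}\int\Psi\,d\sigma^k$. Pass to a bounded subset $S_0$ of $S$ on which $v$ is bounded, and apply John's Theorem to the closed symmetric convex hull of $v(S_0)$.
\end{proof}

\begin{lemma}\label{transverse}
Suppose that $\int\Psi\,d\sigma^k\leq K$ and that $\sup_{E^k}\Psi\geq\sigma(E)^s/K$ whenever $\sigma(E)>0$. For $0<\epsilon<1$, there is a set $S$ with $\sigma(S)\gtrsim1$ such that $\Psi\lesssim K$ on $S^k$ and $\Psi\geq K^{-C}$ on all but a proportion $\epsilon$ of $S^k$. The constants may depend on $\epsilon$.
\end{lemma}
\begin{proof}
Take $S_0$ and $V$ from Corollary \ref{normalize}, so that $\Psi\lesssim K$ on $S_0^k$. Put $\eta=\epsilon/k$ and $\rho_j=K^{-C_1(k+1)^j}$, with $C_1$ large. Let $j$ be least such that, for some $j$-dimensional subspace $V'\subset V$, the set
\[ S:=\{t\in S_0:\dist(v(t),V')\leq\rho_j\} \]
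has measure at least $\frac12\eta^{\dim V-j}$. The value $j=\dim V$ qualifies, so a least one exists.

Let $v'$ be the orthogonal projection of $v$ onto $V'$. Replacing $v$ by $v'$ changes $\Psi$ by $O(K\rho_j)$ on $S^k$. Since $\sup_{S^k}\Psi\gtrsim1/K$, it follows that $\|L\|_{V'}\gtrsim1/K$. In particular $j\geq1$.

Let $\lambda$ be a unit functional on $V'$. If $t\in S$ and $|\lambda(v'(t))|\leq\rho_{j-1}/2$, then $v(t)$ is within $\rho_{j-1}$ of $\ker\lambda$. By minimality of $j$, such $t$ form a proportion at most $\eta$ of $S$. Consequently, inserting $v'(t)$ in one slot of any multilinear form on $V'$ leaves a form whose norm is at least $\rho_{j-1}/2$ times as large, except for a proportion $\eta$ of $t\in S$. Filling the $k$ slots of $L$ in turn gives
\[ \Psi\geq cK^{-1}\rho_{j-1}^k-CK\rho_{j-1}^{k+1}\geq K^{-C} \]
outside a proportion $k\eta$ of $S^k$.
\end{proof}

\subsection{Counting the level sets}

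\begin{proof}[Proof of Theorem \ref{main}]
A dilation in $x$ reduces matters to $\delta=1$. Assume $0<|F|<\infty$, and abbreviate $X_\ell=X_\ell(\chi_F)$ and $m_\ell=m_\ell(\chi_F)$. By \eqref{old}, $\sum m_\ell^k\lesssim|F|^k$. For $K\geq2$, the set $\mathcal L:=\{\ell:m_\ell\geq|F|/K\}$ therefore has $O(K^k)$ elements. It will be shown that
\begin{equation}\label{logbound}
\sum_{\ell\in\mathcal L}m_\ell\lesssim|F|\log K.
\end{equation}
This suffices by \eqref{lorentz}, because grouping the $m_\ell$ by dyadic size then gives
\[ \sum_\ell m_\ell^{b/p}\lesssim_b|F|^{b/p}\sum_{j\geq1}j\,2^{-j(b/p-1)}. \]

Let $\nu$ be normalized Lebesgue measure on $F$. For $x\in X_\ell$, let $\sigma_x$ be normalized Lebesgue measure on $\{t\in\Om_x:\gamma(t,x)\in F\}$, and put $\Psi=2^{-\ell s}|\Phi_x|$. For $\ell\in\mathcal L$, \eqref{hyp} and \eqref{cov} give
\begin{gather}
\sup_{E^k}\Psi\geq\sigma_x(E)^s,\label{lower}\\
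\frac1{|X_\ell|}\int_{X_\ell}\int\Psi\cdot(H\circ\Gamma)\,d\sigma_x^k\,dx\lesssim K^k\int H\,d\nu^k.\label{avg}
\end{gather}
Three parameters $A$, $M$, $R$, each at most $K^C$, will be chosen in that order.

{\bf Step 1: Coordinates on $\R^{N_1}$.}
Let $\phi_\beta:=|\Phi|\circ\Gamma_\beta^{-1}$. For $\by'\in(\R^{N_1})^{k-1}$, let $\mathcal H(\by')$ be the family of functions
\[ h(y)=A^{-1}2^{-\ell s}\phi_\beta(y,\by'), \]
indexed by $\beta$ and $\ell\in\mathcal L$. Each is restricted to the open set where it is defined and satisfies $A^{-2}<h<1$.

For fixed $y$, apply Lemma \ref{sample} to the measure $\nu^{k-1}$ and the list of gradients $\nabla h(y)$, $h\in\mathcal H(\by')$, using the zero vector when $h$ is undefined at $y$. By Fubini's Theorem, there are $\by'_1,\ldots,\by'_M$ which capture $\by'$ for all $(y,\by')$ outside a set $\mathcal E$ with $\nu^k(\mathcal E)\leq N_1/M$.

Let $\mathcal H$ consist of the families $\mathcal H(\by_1'),\ldots,\mathcal H(\by_M')$ together with the functions $z/\sqrt{1+z^2}$, where $z$ runs over the coordinates of $y$. This is a collection of at most $K^C$ smooth tame functions, each bounded by $1$. At each $y$, choose a tuple $J(y)=(h_1,\ldots,h_{N_1})$ of members of $\mathcal H$ defined at $y$ whose Jacobian determinant has maximal absolute value, breaking ties in a fixed order. (A similar choice is made in \cite[Section 5]{G}.) The maximum is positive. Let $e_1(y),\ldots,e_{N_1}(y)$ be the basis dual to the $\nabla h_j(y)$. Cramer's rule gives $|e_j(y)\cdot\nabla h(y)|\leq1$ for all $h\in\mathcal H$ defined at $y$. Hence
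\begin{equation}\label{captured}
|e_j(y)\cdot\nabla h(y)|\leq N_1\quad\text{if $(y,\by')\notin\mathcal E$ and $h\in\mathcal H(\by')$ is defined at $y$.}
\end{equation}

{\bf Step 2: Assigning levels to points.}
For $J=(h_1,\ldots,h_{N_1})\in\mathcal H^{N_1}$, consider the open set of $(x,\bt)$ where $\Phi\neq0$ and all $h_j(y_i)$ are defined. Apply Lemma \ref{peak} there to $\phi=|\Phi|$ and the $kN_1$ functions $h_j(y_i)$, and call the resulting set $\Xi_J$. Let $\mathcal Z(J)$ be the set of integers $\ell$ such that $R^{-1}\leq2^{-\ell s}|\Phi|\leq R$ at some point of $\Xi_J$. It has $O(\log R)$ elements. The sets $Y_\ell:=\{y:\ell\in\mathcal Z(J(y))\}$ thus satisfy
\begin{equation}\label{overlap}
\sum_\ell\chi_{Y_\ell}\lesssim\log K.
\end{equation}

{\bf Step 3: The set $Y_\ell$ accounts for level $\ell$.}
Fix $\ell\in\mathcal L$. By \eqref{avg} with $H=1+M\chi_{\mathcal E}$, at least half of the points $x\in X_\ell$ satisfy
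\begin{equation}\label{goodx}
\int\Psi\,d\sigma_x^k\lesssim K^k,\qquad\int\Psi\cdot(\chi_{\mathcal E}\circ\Gamma)\,d\sigma_x^k\lesssim K^k/M.
\end{equation}
After a null set of $x$ is discarded, almost every $\bt$ with $\Phi_x(\bt)\neq0$ has $(x,\bt)\in\bigcup U_\beta$. The claim is that, for the remaining $x$ satisfying \eqref{goodx},
\begin{equation}\label{claim}
\sigma_x\{t:\gamma(t,x)\in Y_\ell\}\geq1/2.
\end{equation}

Suppose instead that $S:=\{t:\gamma(t,x)\notin Y_\ell\}$ has measure greater than $1/2$. Since $\Phi_x$ is multilinear in the $\omega(t_i,x)$, Lemma \ref{transverse} applies to $\sigma_x$ conditioned on $S$, with $K^C$ in place of $K$. Let $\epsilon$ be a small constant, specified below. For a suitable $A=K^C$, one obtains $S_1\subset S$ with $\sigma_x(S_1)\gtrsim1$ such that $\Psi<A$ on $S_1^k$ and $\Psi>A^{-1}$ outside a proportion $\epsilon$ of $S_1^k$. By \eqref{goodx}, the tuples with $\Psi>A^{-1}$ and $\by\in\mathcal E$ have measure $O(AK^k/M)$. Choose $M$ so that this is at most $\epsilon\sigma_x(S_1)^k$.

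Where $\Phi\neq0$, the variables $y_1,\ldots,y_k$ form local coordinates for $(x,\bt)$. Let $\nabla_i$ be the gradient with respect to $y_i$ in these coordinates. The Jacobian of $\Gamma$ is $\pm\Phi$, so Cramer's rule shows that
\[ \Pi(x,\bt):=\Phi\nabla_1\Phi=\Phi^2\,\nabla_1\log|\Phi| \]
is a \emph{polynomial} map of degree $O(1)$. If $(x,\bt)\in U_\beta$ and $A^{-1}<\Psi<A$, then $\nabla_1\log|\Phi|=\nabla h(y_1)/h(y_1)$ for some $h\in\mathcal H(y_2,\ldots,y_k)$. It follows from \eqref{captured} that
\begin{equation}\label{Pi}
\max_j|e_j(y_1)\cdot\Pi(x,\bt)|\lesssim A^42^{2\ell s}
\end{equation}
outside a proportion $2\epsilon$ of $S_1^k$.

Let $\mu(t)$ be the vector of monomials in $t$ of degree at most $\deg\Pi$. For the fixed $x$, the quantity $e_j(y_1)\cdot\Pi$ is a multilinear form in $e_j(y_1)\otimes\mu(t_1),\mu(t_2),\ldots,\mu(t_k)$. Lemma \ref{extend} can therefore be applied to the lists
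\[ \mathcal V(t)=\big\{\big(e_j(\gamma(t,x))\otimes\mu(t),\,\mu(t)\big)\big\}_{j=1}^{N_1}, \]
which lie in a space of dimension $O(1)$; take $\epsilon=c_0/2$ for this dimension. The lemma gives $S_2\subset S_1$ with $\sigma_x(S_2)\gtrsim1$ such that \eqref{Pi}, with a larger constant, holds on all of $S_2^k$.

There are at most $K^C$ possible tuples $J$. Thus $J(\gamma(t,x))$ has a constant value $J=(h_1,\ldots,h_{N_1})$ on some $S_3\subset S_2$ with $\sigma_x(S_3)\geq K^{-C}$. By \eqref{lower}, there is $\bt\in S_3^k$ with $K^{-C}\leq\Psi(\bt)<A$. At this point,
\[ d\log|\Phi|=\sum_{i,j}\big(e_j(y_i)\cdot\nabla_i\log|\Phi|\big)\,d\big(h_j(y_i)\big). \]
The function $|\Phi_x|$ is symmetric, so \eqref{Pi} applied to the permutations of $\bt$ bounds all these coefficients by $K^C$. If $R$ is a large enough power of $K$, then $(x,\bt)\in\Xi_J$ and $\ell\in\mathcal Z(J)$. This means that $y_1\in Y_\ell$, contradicting $t_1\in S$. The claim \eqref{claim} follows.

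{\bf Step 4: Conclusion.}
By \eqref{claim}, $T\chi_{F\cap Y_\ell}\geq2^{\ell-1}$ on half of $X_\ell$. Applying \eqref{old} to $F\cap Y_\ell$ gives $m_\ell\lesssim|F\cap Y_\ell|$. Summation over $\ell\in\mathcal L$ and \eqref{overlap} prove \eqref{logbound}.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{sec2}

\begin{proof}[Proof of Theorem \ref{counter}]
Here $k=3$, $q=4$, and $p=4/3$. The map $x\mapsto\xi:=(x_1^3x_2,\,x_1^4x_2,\,x_3)$ is a diffeomorphism of $(0,\infty)^2\times\R$ whose Jacobian has absolute value $\xi_2^3/\xi_1^2$. In this section $t_1,\ldots,t_4$ are the coordinates of $t\in\R^4$. Define
\[ \gamma(t,x):=(y(t,x),t_4),\qquad y(t,x):=(\xi_3-t_1\xi_1-t_2\xi_2-t_3\xi_2^2,\ t_1,\ t_2,\ t_3). \]
For $y=(y_0,\ldots,y_3)$, let $P_y(u,v):=y_0+y_1u+y_2v+y_3v^2$, so that $P_{y(t,x)}(\xi_1,\xi_2)=\xi_3$. With $\alpha:=t_1$ and $\beta:=t_2+2\xi_2t_3$, one has
\[ \omega=\pm(d\xi_3-\alpha\,d\xi_1-\beta\,d\xi_2). \]
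Thus $|\Phi_x|$ is $2\xi_2^3/\xi_1^2$ times the area of the triangle formed by the three points $(\alpha,\beta)$.

{\bf The set $F$.}
Fix an integer $M\geq1$. Let $Q=[-10,10]^4$ and $v_i=1+i/(M+1)$ for $i=1,\ldots,M$. Functions $g_1,\ldots,g_M$ on $Q$ are constructed in order. At stage $i$, first choose a large integer $n_i\geq M$. Then, for the integers $|j|\leq100n_i$, choose distinct powers $\lambda_{ij}\geq(100n_i)^2$ of $16$ which have not been used before. Put $u_{ij}=\lambda_{ij}^{-1/2}$, $\rho_{ij}=(n_i\lambda_{ij})^{-1}$, and
\[ g_i(y):=\sum_j\lambda_{ij}\,\chi\big\{|P_y(u_{ij},v_i)-j/n_i|\leq\rho_{ij}/2\big\}. \]
On $Q$ one has $|P_y(0,v_i)|\leq70$, and the $j$-th term is supported where $|P_y(0,v_i)-j/n_i|<1/(2n_i)$.

Consider a segment $y+\tau e$, $0\leq\tau\leq1$, contained in $Q$, where $e=(e_0,\ldots,e_3)$ satisfies
\begin{equation}\label{direction}
e_1=0,\qquad|P_e(0,v_i)|\geq\kappa:=(2M+2)^{-2}.
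\end{equation}
Apart from two end pieces, the segment splits into intervals of length $(n_i|P_e(0,v_i)|)^{-1}$ on which $g_i$ has mean one. So $|\int_I(g_i-1)\,d\tau|\leq2/(n_i\kappa)$ for every subinterval $I$. Any product $G$ of a subfamily of $g_1,\ldots,g_{i-1}$ is a step function on the segment, with height and number of steps bounded in terms of the earlier stages. Choose $n_i$ so large that $|\int_0^1G(g_i-1)\,d\tau|\leq1/(2M)$ for all these $G$ and all these segments. By induction,
\begin{equation}\label{product}
\frac12\leq\int_0^1\prod_{i\in\mathcal I}g_i(y+\tau e)\,d\tau\leq\frac32
\end{equation}
whenever \eqref{direction} holds for each $i\in\mathcal I$. Set
\[ g:=g_1\cdots g_M,\qquad F:=\{(y,z)\in Q\times\R:0<z<g(y)\}. \]
The choice $e=(1,0,0,0)$ in \eqref{product} shows that $|F|\approx1$. All implicit constants in this proof are independent of $M$.

{\bf The set $\Om$.}
For $0\leq j<n_i$, let $B_{ij}$ be the set of $x\in(0,\infty)^2\times\R$ for which $\xi$ is within $\rho_{ij}/200$ of $(u_{ij},v_i,j/n_i)$. On this set $u_{ij}/2<\xi_1<2u_{ij}$ and $1<\xi_2<2$. The $B_{ij}$ are therefore disjoint, the Jacobian is comparable to $\lambda_{ij}$ on $B_{ij}$, and $|B_{ij}|\approx\rho_{ij}^3/\lambda_{ij}$. For $x\in B_{ij}$ define
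\[ \Om_x:=\{t:(\alpha,\beta,t_3)\in[0,1]^3,\ 0<t_4<g(y(t,x))\}, \]
and let all other slices be empty.

Fix $x\in B_{ij}$ and $(\alpha,\beta)\in[0,1]^2$. As $t_3$ runs over $[0,1]$, the point
\[ y(t,x)=(\xi_3-\alpha\xi_1-\beta\xi_2,\alpha,\beta,0)+t_3e,\qquad e=(\xi_2^2,0,-2\xi_2,1), \]
traces a segment in $Q$. Since $P_y(\xi_1,\xi_2)=\xi_3$ on this segment, one has $|P_y(u_{ij},v_i)-j/n_i|\leq61\rho_{ij}/200$ there, and so $g_i=\lambda_{ij}$. Moreover $P_e(0,v)=(v-\xi_2)^2$, so \eqref{direction} holds for every index other than $i$. By \eqref{product}, the map $t\mapsto(\alpha,\beta)$ sends Lebesgue measure on $\Om_x$ to a measure on $[0,1]^2$ with density between $\lambda_{ij}/2$ and $3\lambda_{ij}/2$.

To verify \eqref{hyp}, let $E\subset\Om_x$ have positive measure. By Corollary \ref{normalize}, there is $S_0\subset E$ with $|S_0|\geq|E|/2$ and $\sup_{S_0^3}|\Phi_x|\lesssim|E|^{-3}\int_{E^3}|\Phi_x|$. The image of $S_0$ in the $(\alpha,\beta)$-plane has area $\gtrsim|E|/\lambda_{ij}$, so it contains the vertices of a triangle of area $\gtrsim|E|/\lambda_{ij}$. Hence $\sup_{S_0^3}|\Phi_x|\gtrsim|E|$. This proves \eqref{hyp} with $s=1$ and an absolute constant $\delta$.

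{\bf The lower bound.}
On $B_{ij}$, the function $T\chi_F(x)=|\Om_x|$ lies between $\lambda_{ij}/2$ and $3\lambda_{ij}/2$. For some $\ell$ with $2^\ell\in\{\lambda_{ij}/2,\lambda_{ij}\}$, it follows that
\[ m_\ell(\chi_F)\gtrsim\lambda_{ij}^{4/3}(\rho_{ij}^3/\lambda_{ij})^{1/3}=1/n_i. \]
Different pairs $(i,j)$ give different $\ell$, so $\|T\chi_F\|_{L^{q,p}}^p\gtrsim M$ by \eqref{lorentz}.

Finally, carry out the construction for $M=1,2,\ldots$ without ever repeating a value $\lambda_{ij}$. All the sets $B_{ij}$ remain disjoint, and the union of the resulting sets $\Om$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{endpoint}}\label{sec3}

In this section $s=d/n$, so that $w$ is tame. The notation \eqref{levels} now refers to $T_w$, and all functions $f$ are nonnegative and Borel.

\subsection{Inequalities on a single fiber}

The Yomdin--Gromov Lemma \cite{Bu,BN} will be used in the following form: a tame subset of $[-1,1]^N$ of dimension at most $n$ is the union of the images of $O(1)$ tame $C^d$ maps defined on $(0,1)^n$, whose derivatives of order at most $d$ are $O(1)$. Also needed is a Remez-type inequality for algebraic functions. Such inequalities are well known (compare \cite{RY}), and a short proof is included.

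\begin{lemma}\label{remez}
Let $B\subset\R^n$ be a cube, and let $B^*$ be the concentric complex ball of radius $5\operatorname{diam}B$. If $g$ is holomorphic on $B^*$ and satisfies a nontrivial polynomial equation of degree $O(1)$, then for all $\tau>0$,
\[ |\{z\in B:|g(z)|<\tau\sup\nolimits_B|g|\}|\lesssim\tau^c|B|. \]
\end{lemma}
\begin{proof}
Assume $g\not\equiv0$ and use polar coordinates about a point where $|g|$ attains its maximum on $\overline B$. The equation remains nontrivial on almost every ray. It thus suffices to consider a function $g$ holomorphic for $|u|<4$, with $g(0)\neq0$ and $\sum a_j(u)g(u)^j=0$, and to show that $\{u\in[0,1]:|g(u)|<\tau|g(0)|\}$ has measure $O(\tau^c)$. Omit the $a_j$ which vanish identically. After division by a power of $g$, the coefficient $a_0$ is among those that remain.

Suppose $u\in[0,1]$ has distance at least $\eta\in(0,1/2)$ from the $O(1)$ zeros of the $a_j$. There are a circle about $0$ with radius in $[2,3]$, and a segment joining $u$ to it, which stay at distance $\gtrsim\eta$ from these zeros. On their union, each $|a_j|$ varies by a factor at most $\eta^{-C}$, and $g\neq0$. The two largest terms of the equation are comparable, so $\log|g|$ stays within $O(\log(1/\eta))$ of a fixed set of $O(1)$ numbers. By connectedness its oscillation is $O(\log(1/\eta))$. The maximum principle gives $|g(u)|\geq\eta^C|g(0)|$. The excluded $u$ have measure $O(\eta)$.
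\end{proof}

\begin{lemma}\label{fiber}
Fix $x$ and a Borel function $g\geq0$ on $\R^n$, and put
\[ I:=\int gw\,dt,\qquad\mathcal Q:=\int|\Phi_x(\bt)|\prod_{i=1}^kg(t_i)^p\,d\bt. \]
Then $\mathcal Q\gtrsim I^q$. Suppose further that $0<I<\infty$ and $\mathcal Q\leq KI^q$, and let $d\sigma=I^{-1}gw\,dt$. Then there are a compact set $S$ and a number $a\in2^\Z$ such that $\sigma(S)\geq K^{-C}$, $a\leq g<2a$ holds $\sigma$-almost everywhere on $S$, and
\begin{equation}\label{fiberremez}
\sigma\{t\in S:|P(t)|<\tau\max\nolimits_S|P|\}\leq K^C\tau^c
\end{equation}
for all $\tau>0$ and all polynomials $P$ of degree at most $D$. Here $C$ and $c$ may depend on $D$.
\end{lemma}
\begin{proof}
By truncation, one may assume $0<I<\infty$ in the first assertion as well. Then $\omega(\cdot,x)$ is not identically zero, so it vanishes only on a null set. Let $L$ be the $k$-linear form for which $\Phi_x(\bt)=L(\omega(t_1),\ldots,\omega(t_k))$, suppressing $x$. Apply Corollary \ref{normalize} to $\sigma$ and $v=g^{p-1}\omega/w$. This gives a set $S_0\subset[-R,R]^n$ and a Euclidean space $V$ with $\|L\|_V\lesssim\mathcal Q/I^k$. After removing a $\sigma$-null set from $S_0$, and noting that $p-1=s/k$, one has on $S_0$
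\[ \omega\in V\setminus\{0\},\qquad g\leq h:=(w/|\omega|)^{k/s}. \]

Apply the Yomdin--Gromov Lemma, in orthonormal coordinates for $V$, to
\[ \big\{(t/R,\ \omega(t)/|\omega(t)|):t\in[-R,R]^n,\ \omega(t)\in V\setminus\{0\}\big\}. \]
Write each of the $O(1)$ charts as $(\varphi/R,\psi)$. The derivatives of order $d$ of
\[ L(\psi(z_1),\ldots,\psi(z_k))=\frac{\Phi_x(\varphi(z_1),\ldots,\varphi(z_k))}{|\omega(\varphi(z_1))|\cdots|\omega(\varphi(z_k))|} \]
are $O(\|L\|_V)$. On the diagonal, the only nonzero terms on the right are those which contain a derivative of $\Phi_x$ of order $d$. By \eqref{weight} and homogeneity, $W(\varphi)|\det\varphi'|^s\lesssim\|L\|_V|\omega(\varphi)|^k$. Since $hw=(W/|\omega|^k)^{1/s}$, the area formula gives
\begin{equation}\label{chart}
\int_{\varphi(E)}hw\,dt\lesssim(\mathcal Q/I^k)^{1/s}|E|\qquad\text{for Borel }E\subset(0,1)^n.
\end{equation}
Summing over the charts yields $I/2\leq\int_{S_0}hw\lesssim(\mathcal Q/I^k)^{1/s}$. This is the first assertion.

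Now suppose $\mathcal Q\leq KI^q$. Then \eqref{chart} implies
\begin{equation}\label{chart2}
\int_{S_0}hw\,dt\leq K^CI,\qquad\sigma(S_0\cap\varphi(E))\leq K^C|E|.
\end{equation}
By the first inequality, $g\geq K^{-C}h$ on a subset $S_1\subset S_0$ with $\sigma(S_1)\geq1/4$.

Each component of $\varphi$, and the function $h\circ\varphi$, is tame and so satisfies a square-free polynomial equation of degree $O(1)$. Let $\Delta$ be a nonzero polynomial of degree $O(1)$ which vanishes at the discontinuities of these functions and is divisible by the leading coefficients and discriminants of their equations. Divide $(0,1)^n$ into cubes $B$ of side $\rho$.

If $B^*$ contains no zero of $\Delta$, the roots of each equation are distinct holomorphic functions on $B^*$. Then $\varphi$ and $h\circ\varphi$ extend holomorphically from $B$ to $B^*$. On all other cubes $|\Delta|\lesssim\rho\sup_{[0,1]^n}|\Delta|$, so their total measure is $O(\rho^c)$ by Lemma \ref{remez}. Take $\rho$ comparable to a large negative power of $K$. By \eqref{chart2} and the pigeonhole principle, some chart and some cube $B$ of the first kind satisfy $\sigma(S_1\cap\varphi(B))\geq K^{-C}$.

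Lemma \ref{remez} for $P\circ\varphi$, together with \eqref{chart2}, proves \eqref{fiberremez} for every compact $S\subset S_1\cap\varphi(B)$. The same reasoning for $h\circ\varphi$ shows that $h\geq K^{-C}\sup_{\varphi(B)}h$ on half of $S_1\cap\varphi(B)$. On that half, $g$ takes values in $O(\log K)$ dyadic intervals. Select the interval carrying the most measure, and pass to a compact subset.
\end{proof}

Taking $g=f(\gamma(\cdot,x))$ in Lemma \ref{fiber} and using \eqref{cov} gives
\begin{equation}\label{strong}
\|T_wf\|_{L^q}\lesssim\|f\|_{L^p}.
\end{equation}
When $0<T_wf(x)<\infty$, let $\sigma_x$ be the probability measure associated with this $g$. Where all $w(t_i,x)$ are positive, put
\[ \theta(x,\bt):=|\Phi_x(\bt)|\prod_i\frac{f(y_i)^{p-1}}{w(t_i,x)}, \]
and put $\theta=0$ elsewhere. On the former set,
\begin{equation}\label{theta}
T_wf(x)^k\,\theta\,d\sigma_x^k=|\Phi_x|\prod_if(y_i)^p\,d\bt.
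\end{equation}
Lemma \ref{fiber}, applied to $g\chi_{E\cap\{w>0\}}$, shows that $\sup_{E^k}\theta\gtrsim(T_wf(x)\sigma_x(E))^s$ for every $E$. Combined with Lemma \ref{extend} for $\sigma_x$ conditioned on $E$, this gives
\begin{equation}\label{many}
\sigma_x^k\big\{\bt\in E^k:\theta\geq c\,(T_wf(x)\sigma_x(E))^s\big\}\gtrsim\sigma_x(E)^k.
\end{equation}

\subsection{The level sets of a quasi-extremal}

\begin{proposition}\label{piece}
Suppose $0<\|f\|_p<\infty$ and $m_\ell(f)\geq\|f\|_p^p/K$ for some $\ell$. Then there are a Borel set $G$ and a set $Z$ of $O(1)$ real numbers such that $\|f\chi_G\|_p^p\geq K^{-C}\|f\|_p^p$ and
\[ m_j(f\chi_G)\leq K^C2^{-c\dist(j,Z)}\|f\|_p^p\qquad\text{for all }j\in\Z. \]
\end{proposition}
\begin{proof}
Let $d\nu=\|f\|_p^{-p}f^p\,dy$ and $X_\ell=X_\ell(f)$. The functions
\[ \phi_\beta:=\Big(|\Phi|\Big/\prod_iw(t_i,x)\Big)\circ\Gamma_\beta^{-1}, \]
defined where the denominator is positive, are tame and positive. They therefore satisfy a common nontrivial equation
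\begin{equation}\label{equation}
\sum_ia_i(\by)\phi_\beta(\by)^i=0
\end{equation}
of degree $O(1)$, in which the $a_i$ that vanish identically are omitted. The aim is to find $G$ such that $f$ is essentially constant on $G$ and each $|a_i|$ is essentially constant on $G^k$.

By \eqref{theta} and \eqref{cov},
\begin{equation}\label{avg2}
\frac1{|X_\ell|}\int_{X_\ell}\int2^{-\ell s}\theta\cdot(H\circ\Gamma)\,d\sigma_x^k\,dx\lesssim K^k\int H\,d\nu^k.
\end{equation}
The case $H=1$ shows that, for $x$ in a subset $X'$ of half the measure of $X_\ell$, the second part of Lemma \ref{fiber} applies to $f(\gamma(\cdot,x))\chi_{\{w>0\}}$, with $K^C$ in place of $K$. Take $D=\deg\gamma\cdot\max\deg a_i$ and call the resulting set $S_x$. The requirements on $S_x$ are Borel conditions on the pair consisting of $x$ and a compact set, because \eqref{fiberremez} need only be tested for rational $P$ and $\tau$. The Jankov--von Neumann Theorem \cite[Theorem 18.1]{Ke} thus allows $S_x$ to be chosen measurably.

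Restrict the measure $|X_\ell|^{-1}d\sigma_x^k\,dx$ to the set where $x\in X'$, $\bt\in S_x^k$, and $\theta\geq K^{-C}2^{\ell s}$. Let $\mathfrak m$ be its image under $(x,\bt)\mapsto(y_1,y_2)$. This measure is symmetric. By \eqref{many} its mass lies in $[K^{-C},1]$, and by \eqref{avg2} it has a density $\kappa\leq K^C$ with respect to $\nu^2$. For $\mathfrak m$-almost every $(y,y')$, the ratio $f(y)/f(y')$ lies in $[1/2,2]$. Also, \eqref{fiberremez} gives
\begin{equation}\label{pairs}
\mathfrak m\{(y,y'):|P(y)|<\tau|P(y')|\}\leq K^C\tau^c
\end{equation}
for every polynomial $P$ on $\R^{N_1}$ of degree at most $\max\deg a_i$.

Define, almost everywhere,
\[ \Lambda(\by,\by'):=\max_i\big|\log_2|a_i(\by)/a_i(\by')|\big|. \]
Pass from $\by$ to $\by'$ one entry at a time, using \eqref{pairs} and symmetry at each step. This shows that $\{\Lambda>u\}$ has measure at most $K^C2^{-cu}$ for $\prod_id\mathfrak m(y_i,y_i')$. After decreasing $c$,
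\begin{equation}\label{moment}
\iint2^{c\Lambda(\by,\by')}\prod_i\kappa(y_i,y_i')\,d\nu^k(\by)\,d\nu^k(\by')\leq K^C.
\end{equation}

Let $\mathcal G$ be the set of pairs at which $\kappa$ exceeds half the mass of $\mathfrak m$ and $1/2\leq f(y)/f(y')\leq2$. It carries at least half of $\mathfrak m$, so $\nu^2(\mathcal G)\geq K^{-C}$. Put
\[ G(\by'):=\{y:(y,y_i')\in\mathcal G\text{ for }i=1,\ldots,k\}. \]
Jensen's inequality gives $\int\nu(G(\by'))\,d\nu^k(\by')\geq\nu^2(\mathcal G)^k$. Hence $\nu(G(\by'))\geq K^{-C}$ for a set of $\by'$ of measure at least $K^{-C}$. By \eqref{moment}, one of these $\by'$ has the property that, with $G=G(\by')$,
\begin{equation}\label{moment2}
\int_{G^k}2^{c\Lambda(\by,\by')}\,d\nu^k(\by)\leq K^C.
\end{equation}

Write $\theta_\beta(\by):=\phi_\beta(\by)\prod_if(y_i)^{p-1}$. Comparing the two largest terms of \eqref{equation} shows that, almost everywhere, $\log_2\phi_\beta(\by)$ is within $O(1+\Lambda)$ of one of the numbers $(i'-i)^{-1}\log_2|a_i(\by')/a_{i'}(\by')|$, $i\neq i'$. Since $f\approx f(y_1')$ on $G$, there is a set $Z$ of $O(1)$ numbers such that
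\begin{equation}\label{near}
\dist(s^{-1}\log_2\theta_\beta(\by),Z)\lesssim1+\Lambda(\by,\by')
\end{equation}
for almost every $\by\in G^k$ in the domain of $\theta_\beta$.

Finally, apply \eqref{many} to $f\chi_G$ with $E=\R^n$, integrate over $X_j(f\chi_G)$, and change variables using \eqref{theta}. The result is
\[ m_j(f\chi_G)^k\lesssim\|f\|_p^{pk}\sum_\beta\int_{G^k\cap\{\theta_\beta\geq c2^{js}\}}\frac{2^{js}}{\theta_\beta}\,d\nu^k. \]
For $0<\epsilon\leq s$, the integrand is at most a constant times
\[ 2^{-\epsilon|j-s^{-1}\log_2\theta_\beta|}\lesssim2^{-\epsilon\dist(j,Z)}2^{C\epsilon\Lambda}, \]
by \eqref{near}. Choosing $\epsilon$ small and using \eqref{moment2} completes the proof.
\end{proof}

\subsection{Summation and sharpness}

The argument below sorts interactions by how nearly extremal they are, as in Christ's extrapolation method \cite{C11}. The endpoint is reached because Proposition \ref{piece} makes the overlap within each class logarithmic.

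\begin{proof}[Proof of Theorem \ref{endpoint}]
{\bf Part 1.} Let $\|f\|_p=1$, $d\nu=f^p\,dy$, and $m_\ell=m_\ell(f)$. By \eqref{lorentz}, it suffices to bound $\sum m_\ell$ over an arbitrary finite set of indices with $m_\ell>0$. For these indices define probability measures
\[ \pi_\ell(S):=\frac1{|X_\ell(f)|}\int_{X_\ell(f)}\frac{T_w(f\chi_S)}{T_wf}\,dx. \]
H\"older's inequality and \eqref{strong} give $\pi_\ell(S)\lesssim(\nu(S)/m_\ell)^{1/p}$. So $e_\ell:=m_\ell\,d\pi_\ell/d\nu$ exists. Since $\nu\{e_\ell>C_0\}\leq m_\ell/C_0$, one has $\pi_\ell\{e_\ell>C_0\}\leq1/4$ for a large constant $C_0$.

For $j\geq1$, let $F_{\ell,j}:=\{2^{-j}C_0<e_\ell\leq2^{1-j}C_0\}$. Discard those sets for which $\nu(F_{\ell,j})<m_\ell/(8C_0)$; their total $\pi_\ell$-measure is at most $1/4$. Summing only over retained sets, one has $m_\ell\lesssim\sum_j2^{-j}\nu(F_{\ell,j})$. It is therefore enough to prove that
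\begin{equation}\label{goal}
\sum_\ell\nu(F_{\ell,j})\lesssim j.
\end{equation}
Fix $j$ and write $K=2^j$ and $F_\ell=F_{\ell,j}$. The retained sets satisfy $m_\ell\lesssim\nu(F_\ell)\lesssim Km_\ell$.

Suppose that $\nu(S\cap F_\ell)\geq\tau\nu(F_\ell)$, where $0<\tau\leq1$. Then $\pi_\ell(S)\gtrsim\tau/K$. The ratio $T_w(f\chi_S)/T_wf$ is at most $1$, so it is $\gtrsim\tau/K$ on a proportion $\gtrsim\tau/K$ of $X_\ell(f)$. By the pigeonhole principle, there is an integer $i$ with
\begin{equation}\label{transfer}
|i-\ell|\lesssim\log(K/\tau),\qquad m_i(f\chi_S)\geq(\tau/K)^C\nu(F_\ell).
\end{equation}
In particular, Proposition \ref{piece} applies to $f\chi_S$, with parameter $K^C$, whenever $S\subset F_\ell$ has at least half the measure of $F_\ell$. Repeated application produces disjoint sets $G\subset F_\ell$ which cover at least half of $F_\ell$. Each has an associated set $Z_G$ of $O(1)$ numbers, and
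\begin{equation}\label{pieces}
\nu(G)\geq K^{-C}\nu(F_\ell),\qquad m_i(f\chi_G)\leq K^C2^{-c\dist(i,Z_G)}\nu(F_\ell)\quad(i\in\Z).
\end{equation}

Fix one such $G$ and an index $\ell'$ with $\nu(F_{\ell'})\leq\nu(F_\ell)$. Put $\tau:=\nu(G\cap F_{\ell'})/\nu(F_\ell)$ and suppose $\tau>0$. Then $\nu(G\cap F_{\ell'})\geq\tau\nu(F_{\ell'})$ and $\nu(F_{\ell'})\geq\tau\nu(F_\ell)$. Apply \eqref{transfer} to $G$ and $\ell'$, and compare with \eqref{pieces}. This gives $(\tau/K)^C\leq2^{-c\dist(\ell',Z_G)}$. With new constants, that is
\[ \nu(G\cap F_{\ell'})\leq K^C2^{-c\dist(\ell',Z_G)}\nu(G). \]
Remove from $G$ every $F_{\ell'}$ with $\nu(F_{\ell'})\leq\nu(F_\ell)$ and $\dist(\ell',Z_G)>C_1\log K$. If $C_1$ is large, at least half of $G$ remains. Let $F_\ell^*$ be the union of these remainders, so that $\nu(F_\ell^*)\geq\nu(F_\ell)/4$.

Given $y\in\bigcup F_\ell^*$, choose $\ell$ with $y\in F_\ell^*$ and $\nu(F_\ell)$ maximal, and let $G\subset F_\ell$ be the piece containing $y$. Every $\ell'$ with $y\in F_{\ell'}^*$ must lie within $C_1\log K$ of $Z_G$. Hence $\sum\chi_{F_\ell^*}\lesssim\log K$, and integration against $\nu$ proves \eqref{goal}.

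{\bf Part 2.} Let $t$ be a density point of $\Om_x$ and let $|\det\mathsf M|=1$. Apply \eqref{hyp} to $E=\Om_x\cap(t+\rho\mathsf M[-1,1]^n)$. For small $\rho$ this gives $\sup_{E^k}|\Phi_x|\gtrsim\delta\rho^d$. Letting $\rho\to0$ and using Taylor's Theorem shows that the maximum in \eqref{weight} is $\gtrsim\delta$, uniformly in $\mathsf M$. Thus $w\gtrsim\delta^{1/q}$ almost everywhere on $\Om_x$, and Part 1 applies.

{\bf Part 3.} Here constants may depend on the operator. If $T_w\neq0$, there is a ball $B\subset\R^n$ such that $\int_Bw(t,x)\,dt\gtrsim1$ on a set of $x$ of positive measure. Let $x_0$ be a density point of this set, and let $F_j$ be the $C2^{-j}$-neighborhood of $\gamma(B,x_0)$. For all $j\geq j_0$, one has $|F_j|\lesssim2^{-jr}$, and $T_w\chi_{F_j}\gtrsim1$ on a set of measure $\gtrsim2^{-jN_2}$. The function
\[ f:=\max_{j_0\leq j<j_0+M}2^{jr/p}\chi_{F_j} \]
satisfies $\|f\|_p\lesssim M^{1/p}$. Since $r/p=N_2/q$, it also satisfies $\|T_wf\|_{L^{q,b}}\gtrsim_bM^{1/b}$. Letting $M\to\infty$ forces $b\geq p$. The same argument, with $\chi_{\Om}$ in place of $w$, applies to $T$.
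\end{proof}

\begin{thebibliography}{99}

\bibitem{BOS} J.-G. Bak, D. M. Oberlin, and A. Seeger, \emph{Two endpoint bounds for generalized Radon transforms in the plane}, Rev. Mat. Iberoam. \textbf{18} (2002), 231--247.

\bibitem{BN} G. Binyamini and D. Novikov, \emph{Complex cellular structures}, Ann. of Math. \textbf{190} (2019), 145--248.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Bu} D. Burguet, \emph{A proof of Yomdin--Gromov's algebraic lemma}, Israel J. Math. \textbf{168} (2008), 291--316.

\bibitem{C84} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. \textbf{33} (1984), 891--910.

\bibitem{C98} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998), no. 19, 1033--1048.

\bibitem{C11} M. Christ, \emph{Quasiextremals for a Radon-like transform}, arXiv:1106.0722.

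\bibitem{DLW} S. Dendrinos, N. Laghi, and J. Wright, \emph{Universal $L^p$ improving for averages along polynomial curves in low dimensions}, J. Funct. Anal. \textbf{257} (2009), 1355--1378.

\bibitem{GW} B. G\"artner and E. Welzl, \emph{A simple sampling lemma: analysis and applications in geometric optimization}, Discrete Comput. Geom. \textbf{25} (2001), 569--590.

\bibitem{G13} P. T. Gressman, \emph{Uniform sublevel Radon-like inequalities}, J. Geom. Anal. \textbf{23} (2013), 611--652.

\bibitem{G} P. T. Gressman, \emph{Geometric averaging operators and nonconcentration inequalities}, Anal. PDE \textbf{15} (2022); numbering follows arXiv:1906.04599.

\bibitem{G21} P. T. Gressman, \emph{$L^p$-improving estimates for Radon-like operators and the Kakeya-Brascamp-Lieb inequality}, arXiv:2008.01886.

\bibitem{G22} P. T. Gressman, \emph{Testing conditions for multilinear Radon-Brascamp-Lieb inequalities}, arXiv:2201.12201.

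\bibitem{G24} P. T. Gressman, \emph{Generalized sublevel estimates for form-valued functions and related results for Radon-like transforms}, arXiv:2407.18860.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{O} D. M. Oberlin, \emph{Convolution with measures on hypersurfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 517--526.

\bibitem{RY} N. Roytwarf and Y. Yomdin, \emph{Bernstein classes}, Ann. Inst. Fourier \textbf{47} (1997), 825--858.

\bibitem{S09} B. Stovall, \emph{Endpoint bounds for a generalized Radon transform}, arXiv:0905.3926.

\bibitem{S10} B. Stovall, \emph{Endpoint $L^p\to L^q$ bounds for integration along certain polynomial curves}, arXiv:1710.07668.

\end{thebibliography}

\end{document}
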